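\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,parskip}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Exact asymptotics of the percolation threshold in weight-dependent random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Gracar, L\"uchtrath and M\"orters proved that the weight-dependent random connection model with preferential attachment, min or sum kernel has a subcritical phase if $\gamma<\delta/(\delta+1)$ and has none if $\gamma>\delta/(\delta+1)$. We locate the phase transition near this boundary up to a factor $1+o(1)$. In every dimension, and for every regularly varying profile, the two phases are asymptotically separated by the level set $\cR=1$ of an explicit functional. For power-law profiles the critical retention parameter vanishes with exponent $\delta$ for the preferential attachment kernel and with exponent $\delta/2$ for the other two kernels, and we compute the constants. For these profiles we also find the exact logarithmic asymptotics of the percolation probability in the scaling window around the boundary.

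\medskip\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35, 05C80}
\end{abstract}

\section{Introduction and statement of results}

\subsection*{Motivation}

Scale-free graphs without geometry typically survive the random removal of any proportion of their edges as soon as the degrees have infinite variance. Geometry can change this. Gracar, L\"uchtrath and M\"orters \cite[Theorem 1.1]{GLM} considered three spatial models with degree exponent $1+1/\gamma$ and long-range exponent $\delta$. They showed that the critical retention parameter satisfies $p_c>0$ if $\gamma<\frac{\delta}{\delta+1}$, and $p_c=0$ if $\gamma>\frac{\delta}{\delta+1}$. The same boundary governs ultrasmallness \cite{GGM} and, by \cite{JM} and the recent work of Gracar and M\"onch \cite{GM}, robustness of degree-based spatial preferential attachment. Sufficient conditions for a subcritical phase in more general models are given in \cite{JL,JJL}.

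These results concern the positivity of the critical value and say little about its size. For power-law profiles, \cite{GLM} bounds $p_c$ from below by a multiple of $(\frac{\delta}{\delta+1}-\gamma)^\delta$, without a matching upper bound. In non-spatial preferential attachment networks the critical value and the near-critical size of the giant component can be computed from a branching process approximation, see \cite{EMO}. The spatial graphs are not locally tree-like, and this method does not apply to them. We show that both quantities can nevertheless be computed, asymptotically and with exact constants, near the boundary $\gamma=\frac{\delta}{\delta+1}$.

\subsection*{Framework}

We work in the setting of \cite{GLM}. The vertices are the points of a unit intensity Poisson process on $\R^d\times(0,1]$, $d\ge1$. The vertex $(x,t)$ has position $x$ and birth time $t$. Given the vertices, each pair $(x,t),(y,s)$ independently forms an edge with probability
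\[p\,\rho\big(g(s,t)|x-y|^d\big).\]
Here $p\in(0,1]$ is the retention parameter. The \emph{profile} $\rho\colon\R_+\to[0,1]$ is non-increasing, regularly varying with index $-\delta$ for some $\delta>1$, and satisfies $\int_{\R^d}\rho(|x|^d)\d x=1$. The \emph{kernel} $g$ depends on $\beta>0$ and $\gamma\in(0,1)$, and is one of
\begin{align*}
g^{\rm pa}(s,t)&=\beta^{-1}(s\wedge t)^\gamma(s\vee t)^{1-\gamma},\\
g^{\rm min}(s,t)&=\beta^{-1}(s\wedge t)^\gamma,\qquad
g^{\rm sum}(s,t)=\beta^{-1}(s^{-\gamma/d}+t^{-\gamma/d})^{-d}.
\end{align*}
The first is the preferential attachment kernel, which yields the age-dependent random connection model of \cite{GGLM}.

Add a root at the origin with a uniform birth time, and let $\theta$ be the probability that its cluster is infinite. Then $\theta$ is non-decreasing in each of $p$, $\beta$ and $\gamma$. We put $p_c=\inf\{p:\theta>0\}$ for fixed $\beta$, and $\beta_c=\inf\{\beta:\theta>0\}$ for fixed $p$. By scaling, varying $\beta$ is the same as varying the intensity of the Poisson process. With $\omega_d$ the volume of the unit ball, let $\varrho(x)=\rho(x/\omega_d)$, so that $\int_0^\infty\varrho=1$. The signed distance to the boundary is measured by
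\[\eps=\delta(1-\gamma)-\gamma=(\delta+1)\big(\tfrac{\delta}{\delta+1}-\gamma\big).\]

\subsection*{Main result: An asymptotically exact criterion}

For $\gamma>\frac12$ we define a number $\cR\in(0,\infty]$. For the min and the sum kernel let
\begin{equation}\label{Rmin}
\cR=\frac{\Gamma(1-\kappa)}{\gamma}\,\beta^{1+\kappa}p^{2\kappa}\int_0^\infty\varrho(x)^\kappa\d x,
\qquad\text{where }\kappa=\frac{1-\gamma}{\gamma}.
\end{equation}
For the preferential attachment kernel let
\begin{equation}\label{Rpa}
\cR=\inf_{J>0}\frac{\beta}{J}\int_0^\infty\Big[1-\big(1-p\varrho(x)\big)\exp\Big(-\frac{pJM(\sigma_J)}{(1-\gamma)\,x^{\sigma_J}}\Big)\Big]\d x,
\end{equation}
where $\sigma_J=\frac{\gamma+J}{1-\gamma}$ and $M(\sigma)=\int_0^\infty x^{\sigma-1}\varrho(x)\d x\in(0,\infty]$.

\begin{theorem}[Percolation criterion]\label{ThmMain}
Fix $d$, $\rho$, one of the three kernels, $\beta_0<\infty$ and $\eta\in(0,1)$. There is $\eps_0>0$ such that, whenever $|\eps|\le\eps_0$, $p\beta\le\eps_0$ and $\beta\le\beta_0$,
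\begin{enumerate}[(a)]
\item if $\cR\le1-\eta$, then $\theta=0$;
\item if $\cR\ge1+\eta$, then $\theta>0$.
\end{enumerate}
\end{theorem}

Let $p_*=\sup\{p:\cR<1\}$ for fixed $\beta$, and $\beta_*=\sup\{\beta:\cR<1\}$ for fixed $p$.

\begin{corollary}[Critical values]\label{CorCrit}
Suppose that $g=g^{\rm pa}$ or that $\int_0^\infty\varrho^{1/\delta}=\infty$. Then, as $\gamma\uparrow\frac{\delta}{\delta+1}$, both $p_c$ and $\beta_c$ tend to zero, and
\[p_c/p_*\to1,\qquad \beta_c/\beta_*\to1.\]
In the remaining case $p_c$ and $\beta_c$ stay bounded away from zero.
\end{corollary}

\textbf{Remarks:}
\begin{enumerate}[(i)]
\item If $\eps<0$ then $\cR=\infty$, and if $\eps>0$ then $\cR\to0$ as $p\downarrow0$. By monotonicity in $\gamma$, Theorem~\ref{ThmMain} therefore contains \cite[Theorem 1.1]{GLM}, under the same assumptions.
\item The theorem also applies at $\gamma=\frac{\delta}{\delta+1}$, a case left open in \cite{GLM}. There the preferential attachment kernel has $p_c=0$ for every profile. The min and sum kernels have $p_c>0$ if and only if $\int_0^\infty\varrho^{1/\delta}<\infty$.
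\item Given $\varrho$, the criterion does not depend on the dimension. It is an asymptotic statement, and we do not claim that $p_c=p_*$ for any fixed $\gamma<\frac{\delta}{\delta+1}$.
\end{enumerate}

\subsection*{The scaling window for power-law profiles}

Suppose now that $\varrho(x)\sim ax^{-\delta}$ as $x\to\infty$, for some $a>0$. For the preferential attachment kernel put
\[b=\beta\,\Gamma(1-\tfrac1\delta)(ap)^{1/\delta},\qquad v_c=\delta(\delta-1)^{\frac1\delta-1},\qquad
\cT(v)=\int_0^\infty\frac{\d z}{z^{1/\delta}(1+z)-vz}.\]
As $v_c$ is the minimum of $z^{1/\delta-1}(1+z)$, the integral is finite for $v<v_c$. For the min and the sum kernel put
\[b=\beta\,\Gamma(1-\tfrac1\delta)(a\beta p^2)^{1/\delta},\qquad v_c=1,\qquad
\cT(v)=\frac{\delta}{v}\log\frac1{1-v},\quad \cT(0)=\delta.\]

\begin{theorem}[Scaling window]\label{ThmWindow}
Let $\varrho(x)\sim ax^{-\delta}$ and fix $\beta>0$. Let $p\to0$ and $\gamma\to\frac{\delta}{\delta+1}$ in such a way that $\eps/b\to v\in\R$.
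\begin{enumerate}[(a)]
\item If $v>v_c$, then eventually $\theta=0$.
\item If $v<v_c$, then $b\log\theta\to-\cT(v)/(\delta+1)$.
\end{enumerate}
In particular, as $\gamma\uparrow\frac{\delta}{\delta+1}$,
\begin{equation}\label{pc}
p_c\sim\begin{cases}
\dfrac{(\delta-1)^{\delta-1}}{a}\Big(\dfrac{\eps}{\delta\beta\,\Gamma(1-1/\delta)}\Big)^{\delta}&\text{for }g^{\rm pa},\\[4mm]
\dfrac1{\sqrt{a\beta}}\Big(\dfrac{\eps}{\beta\,\Gamma(1-1/\delta)}\Big)^{\delta/2}&\text{for }g^{\rm min}\text{ and }g^{\rm sum}.
\end{cases}
\end{equation}
\end{theorem}

\textbf{Remarks:}
\begin{enumerate}[(i)]
\item The lower bound of order $\eps^\delta$ in \cite{GLM} thus has the right exponent for the preferential attachment kernel, but not for the other two.
\item On the boundary $\gamma=\frac{\delta}{\delta+1}$ we have $v=0$. As $p\downarrow0$ this gives
\[\log\theta\sim-\frac{\Gamma(1/\delta)}{(\delta+1)\beta a^{1/\delta}}\,p^{-1/\delta}
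\qquad\text{and}\qquad
\log\theta\sim-\frac{\delta\,(a\beta)^{-1/\delta}}{(\delta+1)\beta\,\Gamma(1-1/\delta)}\,p^{-2/\delta}\]
for the preferential attachment kernel and for the other two kernels, respectively.
\end{enumerate}

Section~\ref{SecTools} bounds a connection probability from above and below by two expressions of the same nonlinear form. We use the upper bound in Section~\ref{SecSub} to prove Theorem~\ref{ThmMain}(a), and the lower bound in Section~\ref{SecSuper} to prove Theorem~\ref{ThmMain}(b). Corollary~\ref{CorCrit} and Theorem~\ref{ThmWindow} are proved in Section~\ref{SecRest}. The appendix collects consequences of regular variation.

\section{Connections through younger vertices}\label{SecTools}

From now on $d,\rho,\beta_0$ are fixed and the parameters vary so that
\[\eps\to0,\qquad \nu:=p\beta\to0,\qquad\beta\le\beta_0.\]
Statements are claimed for small enough $|\eps|$ and $\nu$, and $o(1)$ refers to this limit. Constants $C$ may change from line to line and do not depend on $\gamma,p,\beta$. Note that $\gamma$ stays in a compact subset of $(\frac12,1)$.

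\paragraph{Levels}
We replace the birth time $t$ by the \emph{level} $\ell=\log(1/t)$, so that older vertices have higher levels. The vertices then have intensity $\mu(\mathrm dx,\mathrm d\ell)=e^{-\ell}\d x\d\ell$ on $\R^d\times[0,\infty)$. Let $\|x\|=\omega_d^{1/d}|x|$. We always write $\x=(x,\ell)$, $\y=(y,k)$ and $\z=(z,i)$, with $i<\ell<k$, and set
\[w=w(\x,\y)=e^{-\gamma k}\|x-y\|^d.\]
Integrating a function of $w$ over $x$, or over $y$, gives $e^{\gamma k}$ times its integral over $w\in(0,\infty)$. The edge probability becomes
\[\varphi(\x,\y)=F_\ell\big(w/q(k-\ell)\big),\qquad F_\ell(w)=f(e^{-\alpha\ell}w),\qquad f(w)=p\varrho(w/\beta).\]
Here $\alpha=1-\gamma$ for $g^{\rm pa}$ and $\alpha=0$ otherwise, while $q(h)=(1+e^{-\gamma h/d})^d$ for $g^{\rm sum}$ and $q=1$ otherwise. Note that $\int_0^\infty f=\nu$.

For $F\in[0,1]$ and $m\ge0$ let $\Psi(F,m)=1-(1-F)e^{-m}$. We use freely that
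\begin{gather*}
e^{-m}(F+m)\le\Psi(F,m)\le F+m,\qquad \Psi(F,cm)\le c\,\Psi(F,m)\quad(c\ge1),\\
\Psi(F,m+m')\le\Psi(F,m)+1-e^{-m'},\qquad
\int_0^\infty\big(1-e^{-A\lambda^{-\sigma}}\big)\d\lambda=\Gamma(1-\tfrac1\sigma)A^{1/\sigma}\quad(\sigma>1).
\end{gather*}

\paragraph{Standard tools}
Paths are self-avoiding, and their interior vertices are called \emph{connectors}. In probabilities involving given points, these points are added to the Poisson process. We use the following three facts; see \cite[Chapter 4]{LP}, \cite[Section 2]{HHLM} and, for marked models, \cite[Section 3]{DH}.
\begin{itemize}
\item \emph{Mecke equation.} The expectation of a sum over $n$-tuples of distinct vertices is the $\mu^{\otimes n}$-integral of the expected summand, computed with the $n$ points added.
\item \emph{FKG inequality.} Two increasing events, that is, events preserved under adding vertices and edges, are positively correlated.
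\item \emph{BK inequality.} Consider finitely many events, each stating that two given points are joined by a path with prescribed bounds on its length and on the levels of its connectors. The probability that they are realised by paths with no common connectors or edges is at most the product of their probabilities.
\end{itemize}

\paragraph{An upper bound}
Let $\psi(\x,\y)$ be the probability that $\x$ and $\y$ are joined by a path all of whose connectors are younger than both. Let $\psi_n$ be the same probability for paths of length at most $n$, so that $\psi_1=\varphi$ and $\psi_n\uparrow\psi$. Such connections, and their decomposition according to the ages of the connectors, are the basis of the first moment bound in \cite{GLM}. To obtain exact constants we need a nonlinear version of that bound.

\begin{lemma}\label{LemUp}
For all $n\ge1$,
\[\psi_{n+1}(\x,\y)\le\Psi\Big(\varphi(\x,\y),\int_{i<\ell}\psi_n(\z,\x)\psi_n(\z,\y)\,\mu(\mathrm d\z)\Big).\]
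\end{lemma}

\begin{proof}
We may assume that the integral is finite. Let $E_\z$ be the event that $\z$ is the oldest connector of some path of length at most $n+1$ from $\x$ to $\y$. It is increasing, and $\P(E_\z)\le\psi_n(\z,\x)\psi_n(\z,\y)$ by the BK inequality. Hence almost surely only finitely many vertices of level below $\ell$ satisfy $E_\z$.

For $j\le\ell$ let $\mathsf A_j$ be the decreasing event that no vertex of level below $j$ satisfies $E_\z$, and let $\pi(j)=\P(\mathsf A_j)$. Applying the Mecke equation to the youngest vertex that satisfies $E_\z$, we get
\[1-\pi(j)=\int_{i<j}\P(E_\z\cap\mathsf A_i)\,\mu(\mathrm d\z).\]
So $\pi$ is absolutely continuous, and the FKG inequality gives $-\pi'(i)\le\pi(i)e^{-i}\int\P(E_\z)\d z$ for almost every $i$. Thus $\pi(\ell)\ge\exp(-\int_{i<\ell}\P(E_\z)\,\mu(\mathrm d\z))$. The direct edge between $\x$ and $\y$ is independent of $\mathsf A_\ell$, and the claim follows.
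\end{proof}

\paragraph{A lower bound}
To reverse this inequality we confine the connectors. Let $r(\ell,i)$, $0\le i\le\ell$, be radii that are non-decreasing in both arguments. The \emph{territory} of $\x$ is
\[Z(\x)=\{(z,i):i<\ell,\ \|z-x\|\le r(\ell,i)\}.\]
Let $\psi^-(\x,\y)$ be the probability that $\x$ and $\y$ are joined by a path with all connectors in $Z(\x)$, so that $\varphi\le\psi^-\le\psi$. Given $\x$, we call $\z\in Z(\x)$ \emph{nested} if $Z(\z)\subset Z(\x)$. We put $\chi(\z,\cdot)=\psi^-(\z,\cdot)$ if $\z$ is nested, and $\chi(\z,\cdot)=\varphi(\z,\cdot)$ if not. The next proof adapts the Boppana--Spencer proof of Janson's inequality, see \cite{BS,RW}.

\begin{lemma}\label{LemLow}
With $\Theta(i,\ell)=2^d\int_i^\ell r(j,i)^de^{-j}\d j$, we have
\[\psi^-(\x,\y)\ge\Psi\Big(\varphi(\x,\y),\int_{Z(\x)}e^{-\Theta(i,\ell)}\chi(\z,\x)\chi(\z,\y)\,\mu(\mathrm d\z)\Big).\]
\end{lemma}

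\begin{proof}
For nested $\z$, let $E_\z$ now be the event that $\z$ is joined to each of $\x$ and $\y$ by a path with connectors in $Z(\z)$. For other $\z\in Z(\x)$, let $E_\z$ be the event that $\z$ is adjacent to both. The FKG inequality gives $\P(E_\z)\ge\chi(\z,\x)\chi(\z,\y)$. On $E_\z$ there is a path from $\x$ to $\y$ with connectors in $Z(\x)$.

Let $\pi(j)$ be the probability that no vertex in $Z(\x)$ of level above $j$ satisfies $E_\z$. Since $\mu(Z(\x))<\infty$, the Mecke equation gives
\[1-\pi(j)=\int_{Z(\x)\cap\{i>j\}}\P\{\z\text{ is the oldest vertex in $Z(\x)$ satisfying }E_\z\}\,\mu(\mathrm d\z).\]
Fix $\z$ and consider the set $S=\{(z',j):i<j<\ell,\ \|z'-z\|\le2r(j,i)\}$, which has measure $\Theta(i,\ell)$. If $\z'\notin S$ has level $j\in(i,\ell)$, then $Z(\z')$ is disjoint from $Z(\z)\cup\{\z\}$. Indeed, at levels up to $i$ both sets have radius at most $r(j,i)$.

Let $\mathsf A$ be the event that no vertex $\z'\in Z(\x)\setminus S$ of level above $i$ satisfies $E_{\z'}$, and let $\mathsf A'$ be the event that $S$ contains no vertex. These events do not involve vertices in $Z(\z)\cup\{\z\}$ or their edges. Hence $\mathsf A\cap\mathsf A'$ is independent of $E_\z$, and $\P(\mathsf A)\ge\pi(i)$. Both events are decreasing, so by the FKG inequality the integrand above is at least
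\[\P(E_\z\cap\mathsf A\cap\mathsf A')\ge\P(E_\z)\,\pi(i)\,e^{-\Theta(i,\ell)}.\]
Integrating the resulting differential inequality from $\pi(\ell)=1$, we obtain
\[\pi(0)\le\exp\Big(-\int_{Z(\x)}e^{-\Theta(i,\ell)}\P(E_\z)\,\mu(\mathrm d\z)\Big).\]
The direct edge is again independent of all the events $E_\z$.
\end{proof}

\paragraph{Strategy of the proof}
For a positive function $J$ of the level we write throughout
\[W(\ell)=e^{(1-\gamma)\ell}J(\ell),\qquad u(i,\ell)=\int_i^\ell J(j)\d j.\]
The following heuristic guides the proofs. Suppose that $\int\psi(\x,\y)\d w\approx W(\ell)$ when $\y$ is much older than $\x$. Then $\x$ is joined to about $J(i)e^{\gamma(\ell-i)}\d i$ vertices with level in $\mathrm di$. Seen from $\y$, these all sit at $x$, and each of them is unlikely to be joined to $\y$. The two lemmas then suggest that $\psi\approx\Psi(F_\ell,m_\ell)$, where
\begin{equation}\label{flow}
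m_\ell=\int_0^\ell J(i)e^{\gamma(\ell-i)}(F_i+m_i)\d i,\qquad W(\ell)=\int_0^\infty\Psi(F_\ell,m_\ell)\d w.
\end{equation}
By Fubini's theorem, the first equation is solved by $m_\ell=\int_0^\ell J(i)e^{\gamma(\ell-i)+u(i,\ell)}F_i\d i$. We show that a small supersolution of \eqref{flow} excludes percolation, and that a subsolution which reaches a fixed positive value forces it. Both comparisons lose only a factor arbitrarily close to one. The value of $\cR$ decides which of the two can be constructed.

\section{Absence of percolation}\label{SecSub}

Fix $\zeta\in(0,1)$ with $1+\zeta<\delta$. Lemma~\ref{LemMajorant} provides a non-increasing majorant $\bar\varrho\ge\varrho$ and an exponent $D$ such that
\begin{equation}\label{reg}
\bar\varrho(x)\le Cx^{-1-\zeta},\qquad c^{-D}\bar\varrho(x)\le\bar\varrho(cx)\le Cc^{-1-\zeta}\bar\varrho(x)\qquad(x>0,\ c\ge1).
\end{equation}
We define $\bar f$ and $\bar F_\ell$ as before, with $\bar\varrho$ in place of $\varrho$.

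\subsection*{Comparison with a supersolution}

\begin{proposition}\label{PropUp}
Given $\eta\in(0,1)$ and $\bar\varrho$, there are $B,C,\iota>0$ with the following property. Let $T\in(0,\infty]$, let $J\colon[0,T)\to(0,\iota]$ be measurable, and put $\bar m_\ell=m'_\ell+Bm''_\ell$, where
\[m'_\ell=\int_0^\ell J(i)e^{\gamma(\ell-i)+u(i,\ell)}\bar F_i\d i,\qquad m''_\ell=\int_0^\ell J(i)\bar F_i\d i.\]
If
\begin{equation}\label{super}
\int_0^\infty\Psi(F_\ell,\bar m_\ell)\d w\le(1-\eta)W(\ell)\qquad\text{for all }\ell<T,
\end{equation}
then $\theta\le4\exp(-(1-\gamma-C\sup J)T)$. In particular, $\theta=0$ if $T=\infty$.
\end{proposition}

\begin{proof}
Choose $\xi,\xi'\in(0,1)$ with $(1-\eta)(1+\xi)^4\le1$ and $(1-\xi')^{-dD}\le1+\xi/2$. Let $C_1=C\xi'^{-dD}$, with $C$ from \eqref{reg}. Choose $H$ such that $C_1e^{-\gamma\zeta H}\le\xi/2$ and $q(H)^D\le1+\xi$. Put $L_0=2^{dD}\vee(1+C_1)$ and $B=4L_0^2e^H$. Finally, let
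\[\big(L(h),\tilde L(h)\big)=\begin{cases}(L_0,\,2L_0)&\text{if }h<H,\\(1,\,1+\xi)&\text{if }h\ge H.\end{cases}\]

\emph{Step one: A bound on $\psi$.} We show by induction on $n$ that, for all $\ell<T$ and $k>\ell$,
\begin{equation}\label{indUp}
\psi_n(\x,\y)\le\Psi\big(\varphi(\x,\y),L(k-\ell)\,\bar m_\ell(w)\big).
\end{equation}
This is trivial for $n=1$. If it holds for $n$, then
\begin{equation}\label{conseq}
\psi_n(\x,\y)\le\tilde L(k-\ell)(\bar F_\ell+\bar m_\ell)(w),\qquad
\int_0^\infty\psi_n(\x,\y)\d w\le(1-\eta)\tilde L(k-\ell)W(\ell).
\end{equation}
The first bound uses $\varphi\le q^D\bar F_\ell$. The second follows from \eqref{super}, since $\Psi(\varphi,L\bar m_\ell)\le L\Psi(F_\ell,\bar m_\ell)+\varphi-F_\ell$ and $\int(\varphi-F_\ell)\d w=(q-1)\int F_\ell\d w$.

The function $\bar F_i+\bar m_i$ is non-increasing and inherits the scaling bounds in \eqref{reg}. We split the integral in Lemma~\ref{LemUp} into two parts. If $\|z-x\|\le\xi'\|x-y\|$, then $w(\z,\y)\ge(1-\xi')^dw$, and hence
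\[\psi_n(\z,\y)\le(1+\xi/2)\,\tilde L(k-i)(\bar F_i+\bar m_i)(w).\]
Otherwise $w(\z,\x)\ge\xi'^de^{\gamma(k-\ell)}w$, and hence
\[\psi_n(\z,\x)\le C_1e^{-\gamma(1+\zeta)(k-\ell)}\tilde L(\ell-i)(\bar F_i+\bar m_i)(w).\]
In each case we integrate the other factor over $z$, using \eqref{conseq}. As $\tilde L$ is non-increasing, the integral in Lemma~\ref{LemUp} is at most
\[(1-\eta)\big(1+\xi/2+C_1e^{-\gamma\zeta(k-\ell)}\big)\,\mathcal I\le(1-\eta)(1+\xi)L(k-\ell)\,\mathcal I,\]
where
\begin{align*}
\mathcal I&=\int_0^\ell\tilde L(\ell-i)^2J(i)e^{\gamma(\ell-i)}(\bar F_i+\bar m_i)\d i\\
&\le(1+\xi)^2\int_0^\ell J(i)e^{\gamma(\ell-i)}(\bar F_i+m'_i+Bm''_i)\d i+B\int_{(\ell-H)\vee0}^\ell J(i)(\bar F_i+\bar m_i)\d i.
\end{align*}
In the first integral the terms $\bar F_i+m_i'$ contribute exactly $m'_\ell$. By Fubini's theorem, the term $Bm''_i$ contributes at most $B\iota\gamma^{-1}m'_\ell$. The second integral is at most $m''_\ell+H\iota\,\bar m_\ell$, because $\bar m_i\le\bar m_\ell$. So $\mathcal I\le(1+\xi)^3\bar m_\ell$ if $\iota$ is small, and \eqref{indUp} holds for $n+1$.

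Letting $n\to\infty$ in \eqref{conseq} and writing $\iota'=2L_0\sup J$, we get for $\ell<T$ and $k>\ell$
\begin{equation}\label{updown}
e^{-k}\int\psi(\x,\y)\d y\le\iota'e^{-(1-\gamma)(k-\ell)},\qquad
e^{-\ell}\int\psi(\x,\y)\d x\le\iota'e^{\gamma(k-\ell)}.
\end{equation}

\emph{Step two: Skeletons.} We use the skeleton decomposition of \cite{GLM}. A \emph{record} of a path is a vertex older than all the preceding ones. Consecutive records are joined through connectors younger than both. By the BK inequality, the probability that given points $\x_0,\dots,\x_n$ are the first records of some path is therefore at most $\prod_j\psi(\x_{j-1},\x_j)$.

Let $\y$ have level $k<T$. By the Mecke equation and the second bound in \eqref{updown}, the expected size of its cluster among the vertices of level at most $k$ is at most $e^{\gamma k}\sum_n(\iota'k)^n/n!<\infty$. Hence, almost surely, no infinite path has a last record of level below $T$.

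The graph is locally finite. If the cluster of the root is infinite, the root therefore starts a path with infinitely many records below level $T$, or a path with a record of level at least $T$. Let $t=1-\gamma-2\iota'$, which is positive for small $\iota$. Consider the record sequences that start at the root and have levels $\ell_0<\dots<\ell_n$, all but possibly the last below $T$. The level $\ell_0$ is standard exponential. By the first bound in \eqref{updown}, the expected sum of $e^{t\ell_n}$ over these sequences is at most
\[\frac1{1-t}\Big(\frac{\iota'}{1-\gamma-t}\Big)^n\le2^{1-n}.\]
Thus the first alternative has probability zero, and the second has probability at most $4e^{-tT}$.
\end{proof}

\subsection*{The preferential attachment kernel}

For this kernel we use the variable $\lambda=e^{-(1-\gamma)\ell}w$, so that $F_{\ell-h}(w)=f(\lambda e^{(1-\gamma)h})$. For a number $J>0$, a change of variables gives
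\begin{equation}\label{mellin}
J\int_{-\infty}^\infty e^{(\gamma+J)h}f(\lambda e^{(1-\gamma)h})\d h=A_J\lambda^{-\sigma_J},
\qquad A_J=\frac{pJ\beta^{\sigma_J}M(\sigma_J)}{1-\gamma}.
\end{equation}
Definition \eqref{Rpa} then reads
\[\cR=\inf_{J>0}\frac{\Phi(J)}J,\qquad \Phi(J)=\int_0^\infty\Psi\big(f(\lambda),A_J\lambda^{-\sigma_J}\big)\d\lambda.\]
We have $\Phi(J)\ge\nu$. Moreover $\Phi(J)=\infty$ for $J>\eps$, because then $\sigma_J>\delta$.

The term $m''$ in Proposition~\ref{PropUp} is negligible. Indeed, with $\bar J=\sup J$, \eqref{reg} gives $m''_\ell\le Cp\bar J(\lambda/\beta)^{-1-\zeta}$. Since $\beta\le\beta_0$ and $\zeta<1$, it follows that
\begin{equation}\label{negl}
\int_0^\infty\big(1-e^{-Bm''_\ell}\big)\d\lambda\le C(\nu\bar J)^{1/(1+\zeta)}=o(\bar J)\qquad\text{if }\nu\le\bar J\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(a) for $g^{\rm pa}$]
Choose a number $J$ with $\Phi(J)\le(1-\frac34\eta)J$. Then $\nu\le J\le\eps$, so $J\to0$. We use this constant function in Proposition~\ref{PropUp}, with $T=\infty$. Choose $\bar\varrho$ as in Lemma~\ref{LemMajorant} with error $\eta/4$. Then \eqref{mellin} gives $m'_\ell\le(1+\frac\eta4)A_J\lambda^{-\sigma_J}$. By \eqref{negl},
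\[\int_0^\infty\Psi(F_\ell,\bar m_\ell)\d\lambda\le(1+\tfrac\eta4)\Phi(J)+o(J)\le(1-\tfrac\eta4)J.\]
This is \eqref{super} with $\eta/4$ in place of $\eta$, and so $\theta=0$.
\end{proof}

\subsection*{The min and the sum kernel}

For $Q>0$, $\ell\in\R$ and $T\le\infty$ let
\begin{equation}\label{defI}
\Lambda(Q)=\int_0^\infty\big(1-e^{-Qf}\big)\d w,\quad I(\ell)=e^{-(1-\gamma)\ell}\Lambda(\nu e^{\gamma\ell}),\quad
\cR(T)=\kappa\int_{-\infty}^TI(\ell)\d\ell.
\end{equation}
Define $\bar\Lambda$ and $\bar I$ in the same way from $\bar f$. By Lemma~\ref{LemI}(a) we have $\cR(\infty)=\cR$. So Theorem~\ref{ThmMain}(a) for these kernels is the case $T=\infty$ of the next lemma.

\begin{lemma}\label{LemMinUp}
Let $g$ be the min or the sum kernel and fix $\eta\in(0,1)$. If $T\in(0,\infty]$ satisfies $\cR(T)\le1-\eta$, then $\theta\le C\exp(-(1-\gamma-o(1))T)$.
\end{lemma}

\begin{proof}
Let $\xi>0$ be small in terms of $\eta$. Let $Y$ solve
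\[Y'=J_1Y,\qquad Y(0)=1+3\xi,\qquad J_1(\ell)=(1+\xi)e^{-(1-\gamma)\ell}\bar\Lambda\big(\nu Y(\ell)e^{\gamma\ell}\big).\]
With $\ell^*=\ell+\gamma^{-1}\log Y(\ell)$ we have $J_1=(1+\xi)Y^\kappa\bar I(\ell^*)$, and hence $(Y^{-\kappa})'=-(1+\xi)\kappa\bar I(\ell^*)$. Also $\mathrm d\ell^*/\mathrm d\ell\ge1$. As long as $\ell^*<T$, Lemma~\ref{LemI}(c) therefore gives
\[Y^{-\kappa}\ge(1+3\xi)^{-\kappa}-(1+\xi)(1-\eta+o(1))\ge\eta/2.\]
Thus there is a constant $C$ such that, for $0\le\ell<T':=T-C$, the solution exists, $Y\le C$ and $\ell^*<T$. We may assume $T'>0$, as otherwise the claim is trivial. By Lemma~\ref{LemI}(b),(c), uniformly on $[0,T')$,
\[J_1(\ell)=o(1)\qquad\text{and}\qquad J_1(\ell)=o(\nu)\,e^{(2\gamma-1)\ell}.\]
Put $J(\ell)=(1+\xi)\nu e^{-(1-\gamma)\ell}+J_1(\ell)$. Then
\[e^{u(0,\ell)}=(1+o(1))\frac{Y(\ell)}{1+3\xi},\qquad\int_0^\ell e^{-\gamma i}J(i)\d i\le(1+\xi+o(1))\nu.\]
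Take $B$ from Proposition~\ref{PropUp}, with $\xi/2$ in place of $\eta$. Since $\alpha=0$, we have $\bar m_\ell=Q_\ell\bar f$ with
\[Q_\ell\le\frac{1+\xi+o(1)}{1+3\xi}\,\nu Y(\ell)e^{\gamma\ell}+CB\nu e^{(2\gamma-1)\ell}.\]
There is a constant $\ell_0$ such that $Q_\ell\le\nu Y(\ell)e^{\gamma\ell}$ for $\ell\ge\ell_0$. For $\ell<\ell_0$ we have $Q_\ell\le C\nu$, and so $\bar\Lambda(Q_\ell)\le C\nu^{2/(1+\zeta)}=o(\nu)$ by \eqref{reg}. In both cases
\[\int_0^\infty\Psi(F_\ell,\bar m_\ell)\d w\le\nu+\bar\Lambda(Q_\ell)\le\frac{1+o(1)}{1+\xi}W(\ell)\le(1-\xi/2)W(\ell).\]
As $\sup J=o(1)$, Proposition~\ref{PropUp} on $[0,T')$ gives the claim.
\end{proof}

\section{Existence of an infinite cluster}\label{SecSuper}

\subsection*{Comparison with a subsolution}

\begin{proposition}\label{PropLow}
Given $\eta\in(0,1)$ and $K\ge1$, there are $H,\iota_0>0$ such that the following holds for every fixed $\iota\in(0,\iota_0]$. Let $J\colon[0,\infty)\to(0,\iota]$ be such that $W$ is non-decreasing, $J(0)\ge\nu/2$, and $J=\iota$ on $[T,\infty)$ for some $T<\infty$. Put
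\[\cA_\ell=\{i\in[0,\ell-H]:\beta e^{\alpha i}\le KW(\ell)\},\qquad
m_\ell=\int_{\cA_\ell}J(i)e^{\gamma(\ell-i)+u(i,\ell)}F_i\d i.\]
If, for all $\ell\ge0$,
\begin{equation}\label{sub}
\int_0^{K(W(\ell)\vee\beta e^{\alpha\ell})}F_\ell\d w+\int_0^{KW(\ell)}(1-F_\ell)\big(1-e^{-m_\ell}\big)\d w\ge(1+\eta)W(\ell),
\end{equation}
then $\theta\ge\nu^Ce^{-(1+\eta)(1-\gamma)T}$. The constant $C$ and the required smallness of $|\eps|$ and $\nu$ depend on $\eta,K,\iota$, but not on $J$ or $T$.
\end{proposition}

For later use, note that the left side of \eqref{sub} is at least
\begin{equation}\label{either}
\max\Big\{\nu e^{\alpha\ell}\int_0^K\varrho(x)\d x,\ \int_0^{KW(\ell)}\big(1-e^{-m_\ell}\big)\d w\Big\}.
\end{equation}

\begin{proof}
We choose $\xi>0$ small in terms of $\eta$ and put $N=\log(1/\xi)\ge1$. Then we choose $H$ large, and finally $\iota_0$ small.

\emph{Step one: The territories.} Set $W(\ell)=W(0)$ for $\ell<0$ and define
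\[r_\ell^d=2^dKW(\ell-H)e^{\gamma\ell},\qquad
r(\ell,i)^d=r_\ell^d\vee\Big(e^{\gamma\ell}\min\big\{K^2W(\ell),K\beta e^{\alpha i}\big\}\Big),\qquad R_\ell=r(\ell,\ell).\]
A territory thus consists of a thin cylinder and a wider part, which accommodates direct neighbours. For $i\le\ell-H$ we have
\begin{equation}\label{Ri}
e^{-\gamma\ell}R_i^d\le2^dK^2e^{-\gamma H}W(i),
\end{equation}
and so $R_i\le r_\ell/2$ for large $H$. Consequently
\begin{equation}\label{nested}
i\le\ell-H,\quad w(\z,\x)\le KW(\ell-H)\qquad\Longrightarrow\qquad\|z-x\|+R_i\le r_\ell,
\end{equation}
and every such $\z$ is nested. Let
\[\cB_\ell=\{i\in[0,\ell-H]:\beta e^{\alpha i}\le W(\ell-H)\}\subset\cA_\ell.\]
We claim that
\begin{equation}\label{small}
\Theta(i,\ell)\le\xi u(i,\ell)+\xi,\qquad
\int_{\{j\ge i\,:\,i\notin\cA_j\}}J(j)\d j\le\xi,\qquad
\int_{[0,\ell]\setminus\cB_\ell}J(j)\d j\le\xi.
\end{equation}
Put $\iota_1=H\iota+\int_0^\infty\min\{\iota,\beta_0e^{-(1-\gamma)h}\}\d h$, which tends to zero with $\iota$. The function $W(j-H)e^{-(1-\gamma)j}$ is at most $\iota$, and it equals $e^{-(1-\gamma)H}J(j-H)$ for $j\ge i+H$. Since $\alpha\le1-\gamma$, we obtain
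\[\Theta(i,\ell)\le4^dKe^{-(1-\gamma)H}u(i,\ell)+4^dK^2\iota_1,\]
which gives the first bound. If $j\ge i+H$ and $i\notin\cA_j$, then $J(j)\le\beta e^{-(1-\gamma)(j-i)}$. So the first integral in \eqref{small} is at most $\iota_1$. If the set $[0,\ell-H]\setminus\cB_\ell$ is non-empty, let $j_0$ be its infimum. For $j$ in this set we have $W(j)\le W(\ell-H)\le\beta e^{\alpha j_0}$, and hence $J(j)\le\beta e^{-(1-\gamma)(j-j_0)}$. So the second integral is also at most $\iota_1$. This proves \eqref{small}.

\emph{Step two: A bound on $\psi^-$.} We show that, for all $\x,\y$ with $\ell<k$,
\begin{equation}\label{indLow}
\psi^-(\x,\y)\ge\Psi\big(F_\ell(w),m_\ell(w)\wedge N\big)\qquad\text{for every }w\ge e^{-\gamma k}(\|x-y\|+R_\ell)^d.
\end{equation}
This is clear for $\ell<H$, where $m_\ell=0$. We assume it for all levels up to $\ell-H$ and prove it for level $\ell$.

For $i\in\cA_\ell$ let $V_i=\{z:w(\z,\x)\le K(W(i)\vee\beta e^{\alpha i})\}$. Then $V_i\times\{i\}\subset Z(\x)$. We first check that
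\begin{equation}\label{mass}
e^{-i}\int_{V_i}\chi(\z,\x)\d z\ge(1+\eta/2)\,J(i)e^{\gamma(\ell-i)}.
\end{equation}
If $w(\z,\x)\le KW(i)$, then $\z$ is nested. By \eqref{Ri}, and because $H$ is large, we may apply \eqref{indLow} to the pair $\z,\x$ with the argument $w(\z,\x)+\xi W(i)$. The shift lowers the integral over $w(\z,\x)$ by at most $\xi W(i)$. Moreover $\Psi(F,m\wedge N)\ge(1-\xi)\Psi(F,m)$. On the rest of $V_i$ we use $\chi\ge\varphi\ge F_i$. By \eqref{sub},
\[e^{-\gamma\ell}\int_{V_i}\chi(\z,\x)\d z\ge\big((1-\xi)(1+\eta)-\xi\big)W(i),\]
and \eqref{mass} follows.

Now fix $w$ as in \eqref{indLow}, evaluate all functions at $w$, and let $\vartheta=1\wedge(N/m_\ell)$. For $i\in\cA_\ell$ and $z\in V_i$ we have $\chi(\z,\y)\ge F_i$. If moreover $i\in\cB_\ell$, then \eqref{nested} applies. So $\z$ is nested, and \eqref{indLow} holds for the pair $\z,\y$ with the same $w$. As $\cA_i\subset\cA_\ell$, we have $\vartheta m_i\le e^{-\gamma H}\vartheta m_\ell\le Ne^{-\gamma H}\le\xi$. Hence in this case
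\[\chi(\z,\y)\ge\Psi(F_i,\vartheta m_i)\ge(1-\xi)\vartheta(F_i+m_i).\]
By \eqref{mass}, the integral in Lemma~\ref{LemLow} is at least $(1+\eta/2)(1-\xi)\vartheta$ times
\begin{align*}
&\int_{\cA_\ell}e^{-\Theta(i,\ell)}J(i)e^{\gamma(\ell-i)}F_i\d i+\int_{\cB_\ell}e^{-\Theta(j,\ell)}J(j)e^{\gamma(\ell-j)}m_j\d j\\
&\quad=\int_{\cA_\ell}J(i)e^{\gamma(\ell-i)}F_i\Big[e^{-\Theta(i,\ell)}+\int_{\{j\in\cB_\ell\,:\,i\in\cA_j\}}e^{u(i,j)-\Theta(j,\ell)}J(j)\d j\Big]\d i.
\end{align*}
By \eqref{small}, the inner domain of integration arises from $[i,\ell]$ by removing an initial and a final segment, on each of which $J$ has integral at most $\xi$. Write $u=u(i,\ell)$ and substitute $t=u(i,j)$. The square bracket is then at least
\[e^{-\xi}\Big[e^{-\xi u}+\int_\xi^{u-\xi}e^{t-\xi(u-t)}\d t\Big]
=e^{-\xi}\Big[e^{-\xi u}+\frac{e^{u-\xi(1+\xi)}-e^{-\xi u+\xi(1+\xi)}}{1+\xi}\Big]\ge(1-C\xi)e^u,\]
with an absolute constant $C$. This includes the case $u<2\xi$, in which the oriented integral is negative. For small $\xi$ the integral in Lemma~\ref{LemLow} is therefore at least $\vartheta m_\ell=m_\ell\wedge N$. This proves \eqref{indLow}, and with it \eqref{mass}, for all levels.

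\emph{Step three: An infinite cluster.} We link a sequence of ever older vertices, as in \cite{JM,GLM}, but with the connections from step two in place of single connectors. Let $c>0$ be small and $C_*\ge1$ large, both in terms of $\eta$ and $\iota$. Put $\ell_*=(1+\eta)T+C_*\log(1/\nu)$. We claim that
\begin{equation}\label{extreme}
\psi(\x,\y)\ge1-\exp(-e^{c\ell/4})\qquad\text{if }k>\ell\ge\ell_*\text{ and }\|x-y\|^d\le e^{(1+c)\ell}.
\end{equation}
For such a pair we may take $w=Ce^{(1-\gamma+c)\ell}$ in \eqref{indLow}. Let $(1-c)\ell-1\le i\le(1-c)\ell$. Since $\ell_*\to\infty$, we have $i\ge T$, $i\in\cB_\ell$ and $[0,1]\subset\cA_i$. Also $J\ge\nu/(2e)$ on $[0,1]$, and $f(w)\ge C^{-1}\nu^{\delta+c}w^{-\delta-c}$ by Potter's bound. Keeping only the range $[0,1]$ in the definition of $m_i$, we get
\begin{align*}
\log m_i(w)&\ge\gamma i+\iota(i-T)-(\delta+c)(1-\gamma+c)\ell-C\log(1/\nu)\\
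&\ge\big(\iota\eta/2-\eps-(\delta+4)c\big)\ell-C\log(1/\nu)\ge0.
\end{align*}
By \eqref{nested} and \eqref{indLow}, $\chi(\z,\y)\ge1-e^{-1}$ for all $z\in V_i$. By \eqref{mass} and \eqref{small}, these levels $i$ contribute at least $\frac12\iota\,e^{\gamma c\ell-\xi\iota(c\ell+1)-\xi}\ge e^{c\ell/4}$ to the integral in Lemma~\ref{LemLow}. This proves \eqref{extreme}.

For $n\ge0$ let
\[U_n=\big\{(x,\ell):\ell_*+n\le\ell<\ell_*+n+1,\ \|x\|^d\le e^{(1+c/2)(\ell_*+n)}\big\}.\]
Then $\mu(U_n)=(1-e^{-1})e^{c(\ell_*+n)/2}$, and \eqref{extreme} applies to all pairs in $U_n\times U_{n+1}$. Consider the event that, for every $n$, the set $U_n$ contains a vertex and each of its vertices is connected to each vertex in $U_{n+1}$. By the Mecke equation and a union bound, it fails with probability at most $\exp(-e^{c\ell_*/5})$. When it holds, all vertices in $U_0$ belong to an infinite cluster.

The root has level at most one with probability $1-e^{-1}$. In that case its number of neighbours in $U_0$ is Poisson with mean at least $C^{-1}\nu e^{-(1-\gamma)\ell_*}$. Thus
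\[\theta\ge C^{-1}\nu e^{-(1-\gamma)\ell_*}-\exp(-e^{c\ell_*/5}).\]
Since $\nu\ge e^{-\ell_*}$, the second term is negligible, and the proposition follows.
\end{proof}

\subsection*{The preferential attachment kernel}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(b) for $g^{\rm pa}$]
After renaming $\eta$, we may assume that $\eta\le\frac14$ and $\Phi(J)\ge(1+4\eta)J$ for all $J>0$. Choose $K$ large, take $H$ from Proposition~\ref{PropLow}, and then choose $\iota$ small. Let
\[J(\ell)=J_n:=\min\{(1+\eta)^n\nu/2,\ \iota\}\qquad\text{for }n\Delta\le\ell<(n+1)\Delta,\]
where $\Delta$ is large and may depend on all parameters. It suffices to verify \eqref{sub}. For $\ell<\Delta$ it follows from the first term in \eqref{either}.

Let $(n+1)\Delta\le\ell<(n+2)\Delta$. Write $\sigma=\sigma_{J_n}$, which lies in a compact subset of $(1,\infty)$, and define $h_1$ by $\beta e^{-(1-\gamma)h_1}=KJ_{n+1}$. Then
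\begin{equation}\label{stage}
m_\ell\ge J_n\int_{H\vee h_1}^\Delta e^{(\gamma+J_n)h}f(\lambda e^{(1-\gamma)h})\d h.
\end{equation}
We compare this with \eqref{mellin} for $\lambda\le\sqrt KJ_n$. The range $h<H$ contributes at most $2\iota e^{2H}$ there. The range $h<h_1$ corresponds to values $x<K^{-1/2}$ in the integral $M(\sigma)$. These contribute at most $K^{-1/2}$, while $M(\sigma)\ge1/C$. Hence, as $\Delta\to\infty$, the right side of \eqref{stage} increases to at least
\[(1-CK^{-1/2})A\lambda^{-\sigma}-2\iota e^{2H},\qquad\text{where }A=A_{J_n}\wedge(2J_n)^\sigma.\]
We have $\int_0^\infty\Psi(f,A\lambda^{-\sigma})\d\lambda\ge(1+4\eta)J_n$. If $A=A_{J_n}$ this is our assumption, and otherwise the integral is at least $2\Gamma(1-1/\sigma)J_n\ge2J_n$. Furthermore,
\[\int_{\sqrt KJ_n}^\infty A\lambda^{-\sigma}\d\lambda\le CK^{-(\sigma-1)/2}J_n,\qquad
\int_{K\beta}^\infty f\d\lambda\le2J_n\int_K^\infty\varrho(x)\d x.\]
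By monotone convergence, for large $K$ and then large $\Delta$, the left side of \eqref{sub} divided by $e^{(1-\gamma)\ell}$ is at least $(1+3\eta-2\iota e^{2H}\sqrt K)J_n$. For small $\iota$ this exceeds $(1+\eta)^2J_n\ge(1+\eta)J_{n+1}$. There are only finitely many distinct pairs $(J_n,J_{n+1})$, so one $\Delta$ works for all $n$. Proposition~\ref{PropLow} gives $\theta>0$.
\end{proof}

\subsection*{The min and the sum kernel}

If $\cR\ge1+\eta$, then $\cR(T)\ge1+\eta/2$ for some finite $T$. The next lemma therefore completes the proof of Theorem~\ref{ThmMain}.

\begin{lemma}\label{LemMinLow}
Let $g$ be the min or the sum kernel and fix $\eta\in(0,1)$. If $T<\infty$ satisfies $\cR(T)\ge1+\eta$, then $\theta\ge\nu^Ce^{-(1+\eta)(1-\gamma)T}$.
\end{lemma}

\begin{proof}
We have $\Lambda(Q)=\beta\Lambda_0(pQ)$, with $\Lambda_0$ from Lemma~\ref{LemLambda}. Let $\xi>0$ be small in terms of $\eta$. By that lemma there are $K$ and $x_0$ such that $\int_0^K\varrho\ge1-\xi$ and
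\begin{equation}\label{trunc}
\Lambda(Q)\ge2\beta,\qquad\int_0^{K\Lambda(Q)/2}\big(1-e^{-Qf}\big)\d w\ge(1-\xi)\Lambda(Q)\qquad\text{if }pQ\ge x_0.
\end{equation}
Take $H$ and $\iota$ from Proposition~\ref{PropLow}, with $\xi$ in place of $\eta$. Fix $\kappa'<1/\delta$ so close to $1/\delta$ that $\kappa'\ge(1-\xi)\kappa$ and $(\gamma+\iota)\kappa'>1-\gamma$ for small $|\eps|$. After increasing $x_0$, we also have $Q\Lambda'(Q)\ge\kappa'\Lambda(Q)$ whenever $pQ\ge x_0$.

Define $\ell_1$ by $p\nu e^{\gamma\ell_1}=x_0$, so that $\ell_1\to\infty$. For $\ell<\ell_1$ put $J(\ell)=(1-3\xi)\nu e^{-(1-\gamma)\ell}$. For $\ell\ge\ell_1$ define $J$ and $Y$ by
\[Y'=JY,\quad Y(\ell_1)=1,\qquad J=\iota\wedge G,\qquad G(\ell)=(1-7\xi)e^{-(1-\gamma)\ell}\Lambda\big(\nu Y(\ell)e^{\gamma\ell}\big).\]
Then $W\ge\beta\ge\nu$ on $[\ell_1,\infty)$, and $W$ is non-decreasing on $[0,\infty)$.

For $\ell<\ell_1$, condition \eqref{sub} follows from the first term in \eqref{either}. For $\ell\ge\ell_1$ we have $\cA_\ell=[0,\ell-H]$. The range $i\le\ell_1-H$ gives $m_\ell\ge(1-4\xi)Qf$, where $Q=\nu Y(\ell)e^{\gamma\ell}$. The function $1-e^{-Qf}$ is non-increasing and $W(\ell)\le(1-7\xi)\Lambda(Q)$. So \eqref{trunc} yields
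\[\int_0^{KW(\ell)}\big(1-e^{-m_\ell}\big)\d w\ge\frac{(1-4\xi)(1-\xi)}{1-7\xi}W(\ell)\ge(1+\xi)W(\ell),\]
and \eqref{sub} holds here as well.

It remains to show that $J=\iota$ on $[T,\infty)$. We have $(\log G)'\ge(\gamma+J)\kappa'-(1-\gamma)$, which is positive where $G\ge\iota$. So once $J$ equals $\iota$, it keeps this value. By Lemma~\ref{LemI}(b) we have $\cR(\ell_1)=o(1)$, and in particular $T>\ell_1$. Suppose that $G<\iota$ on $[\ell_1,T]$. Then $J\ge(1-7\xi)Y^{\kappa'}I$ there, and so $(Y^{-\kappa'})'\le-(1-7\xi)\kappa'I$. Integrating gives
\[1\ge(1-7\xi)\kappa'\int_{\ell_1}^TI(\ell)\d\ell\ge(1-7\xi)(1-\xi)(1+\eta-o(1)),\]
which is false for small $\xi$. Hence Proposition~\ref{PropLow} applies and gives the claim.
\end{proof}

\section{Proofs of Corollary~\ref{CorCrit} and Theorem~\ref{ThmWindow}}\label{SecRest}

For the preferential attachment kernel, the identity $\Psi(F,m)=F+(1-F)(1-e^{-m})$ gives
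\begin{equation}\label{Rtilde}
(1-p)\tilde\cR\le\cR\le\tilde\cR,\qquad
\tilde\cR=\inf_{0<J\le\eps}\frac\beta J\Big[p+\Gamma\big(1-\tfrac1{\sigma_J}\big)\Big(\frac{pJM(\sigma_J)}{1-\gamma}\Big)^{1/\sigma_J}\Big].
\end{equation}

\begin{proof}[Proof of Corollary~\ref{CorCrit}]
For $\eps>0$ both $p_*$ and $\beta_*$ are positive. They tend to zero with $\eps$. For $g^{\rm pa}$ this holds because $\cR\ge p\beta/\eps$, and for the other kernels because $\int\varrho^\kappa\uparrow\int\varrho^{1/\delta}=\infty$.

Fix $c>1$. By \eqref{Rmin} and \eqref{Rpa}, multiplying $\beta$ by $c$ multiplies $\cR$ by at least $c$. By \eqref{Rmin} and \eqref{Rtilde}, in which $\sigma_J\le\delta$, multiplying $p$ by $c$ multiplies $\cR$ by at least $(1-cp)c^{1/\delta}$. Hence $\liminf\cR>1$ at $p=c^2p_*$, and $\limsup\cR<1$ at $p=c^{-2}p_*$. Theorem~\ref{ThmMain} shows that eventually $c^{-2}\le p_c/p_*\le c^2$. The same argument applies to $\beta$.

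In the remaining case $\cR\le C\beta^{1+\kappa}p^{2\kappa}$ for $\eps\ge0$, and the claim follows from Theorem~\ref{ThmMain}(a).
\end{proof}

In the setting of Theorem~\ref{ThmWindow} we have $\eps=O(b)$, and every power of $\log(1/p)$ is $o(1/b)$. Formula \eqref{pc} is the relation $b\sim\eps/v_c$ solved for $p$. It follows from (a) and (b) by monotonicity in $p$, so only these two statements need a proof.

\begin{proof}[Proof of Theorem~\ref{ThmWindow} for $g^{\rm min}$ and $g^{\rm sum}$]
Lemma~\ref{LemLambda} gives $\Lambda_0(x)\sim\Gamma(1-1/\delta)(ax)^{1/\delta}$. Hence, for large $x_0$, the ratio of $I(\ell)$ and $be^{-\eps\ell/\delta}$ is uniformly close to one on $[\ell_1,\infty)$, where $p\nu e^{\gamma\ell_1}=x_0$. As $\ell_1=o(1/b)$ and $\cR(\ell_1)=o(1)$, it follows that
\[\cR(t/b)\to\frac1\delta\int_0^te^{-vs/\delta}\d s\quad\text{for }t>0,\qquad\text{and}\qquad\cR\to1/v\quad\text{if }v>0.\]
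Theorem~\ref{ThmMain}(a) gives (a). If $v<1$, the first limit is strictly increasing in $t$ and equals one at $t=\cT(v)$. Lemma~\ref{LemMinUp} for $t<\cT(v)$ and Lemma~\ref{LemMinLow} for $t>\cT(v)$ give (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmWindow} for $g^{\rm pa}$]
For (a), take $J=\eps(\delta-1)/\delta$ in \eqref{Rtilde}. We have $M(\sigma_J)\sim a/(\delta-\sigma_J)=a(1-\gamma)/(\eps-J)$, as well as $p^{1/\sigma_J}\sim p^{1/\delta}$ and $p=o(b)$. Thus $\limsup\cR\le v_c/v<1$, and Theorem~\ref{ThmMain}(a) applies.

For (b), let $\xi>0$ be small. The upper and the lower bound both use the equation
\begin{equation}\label{ode}
z'=J(1+z)-\eps z,
\end{equation}
whose solution with $z(0)=0$ is
\begin{equation}\label{zrep}
z(\ell)=\int_0^\ell J(\ell-h)e^{u(\ell-h,\ell)-\eps h}\d h.
\end{equation}
It enters through the identity
\begin{equation}\label{power}
e^{\gamma h}F_{\ell-h}(w)=p(\lambda/\beta)^{-\delta}e^{-\eps h}\,x_h^\delta\varrho(x_h),\qquad x_h=\lambda e^{(1-\gamma)h}/\beta,
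\end{equation}
which also holds for $\bar F$ and $\bar\varrho$.

\emph{Upper bound.} Solve \eqref{ode} with $J=(1+3\xi)bz^{1/\delta}$ and $z(0)=\xi$. Since $v<v_c$, the solution increases and reaches $1/\xi$ at a level $T$ with
\[bT\to\int_\xi^{1/\xi}\frac{\d z}{(1+3\xi)z^{1/\delta}(1+z)-vz}.\]
On $[0,T)$ the function $J$ is of order $b$, and $u(0,T)+|\eps|T=O(1)$. The integral in \eqref{zrep} is at most $z(\ell)$, because $z(0)>0$. By \eqref{reg} and $\bar\varrho\sim\varrho$, the positive part of $x^\delta\bar\varrho(x)-(1+\xi)a$ is integrable with respect to $\mathrm dx/x$. So \eqref{power} gives
\[m'_\ell\le p(\lambda/\beta)^{-\delta}\big((1+\xi)az(\ell)+O(b)\big).\]
Together with \eqref{negl} and $\nu=o(b)$, this yields
\[\int_0^\infty\Psi(F_\ell,\bar m_\ell)\d\lambda\le(1+2\xi)bz(\ell)^{1/\delta}=\frac{1+2\xi}{1+3\xi}J(\ell).\]
Proposition~\ref{PropUp} shows that $\log\theta\le-(1-\gamma-o(1))T$. Letting $\xi\downarrow0$ gives $\limsup b\log\theta\le-\cT(v)/(\delta+1)$.

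\emph{Lower bound.} Let $K$ be large, and take $H$ and $\iota$ from Proposition~\ref{PropLow}, with $\xi$ in place of $\eta$. Put $H'=(\log p)^2$. Set $z=0$ on $(-\infty,0]$ and solve \eqref{ode} with
\[J(\ell)=\iota\wedge\max\big\{\nu/2,\ (1-4\xi)\,b\,z(\ell-H')^{1/\delta}\big\}.\]
By \eqref{zrep} and induction over intervals of length $H'$, both $J$ and $z$ are non-decreasing.

If $J(\ell)=\nu/2$, then \eqref{sub} follows from the first term in \eqref{either}. Otherwise consider $\lambda\ge\xi J(\ell)$ and $H'\le h\le\ell$. Then $\ell-h\in\cA_\ell$, and $x_h\to\infty$ uniformly. Using \eqref{zrep}, \eqref{power} and $\eps H'\to0$, we get
\[m_\ell\ge(1-o(1))\,ap(\lambda/\beta)^{-\delta}z(\ell-H')\ge(1-o(1))\Big(\frac{J(\ell)}{(1-4\xi)\Gamma(1-1/\delta)\lambda}\Big)^\delta.\]
Therefore
\[\int_0^{KJ(\ell)}\big(1-e^{-m_\ell}\big)\d\lambda\ge\Big(\frac{1-o(1)}{1-4\xi}-\xi-CK^{1-\delta}\Big)J(\ell)\ge(1+\xi)J(\ell),\]
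and \eqref{sub} follows from the second term in \eqref{either}.

Let $T$ be the first level at which $J=\iota$. We have $z(1)\ge\nu/4$, and $T$ comes at most $H'$ after $z$ has reached $(2\iota/b)^\delta$. Cover the range between these two values by $O(\log(1/p))$ intervals of the form $[z_n,(1+\xi)z_n]$. If $\ell<T$ and $z$ has stayed in one of them throughout $[\ell-H',\ell]$, then
\[z'(\ell)\ge(1-5\xi)bz^{1/\delta}(1+z)-\eps z.\]
Let $\xi$ be so small that $v<(1-5\xi)v_c$. Then the right side is positive, and
\[bT\le\int_0^\infty\frac{\d z}{(1-5\xi)z^{1/\delta}(1+z)-vz}+o(1).\]
Proposition~\ref{PropLow} gives $\log\theta\ge-(1+\xi)(1-\gamma)T-o(1/b)$. Letting $\xi\downarrow0$ completes the proof.
\end{proof}

\appendix
\section{Integration results}

We use three facts about a function $h$ that is regularly varying with index $\tau$, see \cite[Theorems 1.5.6, 1.5.3 and 1.7.2]{BGT}.
\begin{itemize}
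\item \emph{Potter's bound.} For $c>0$ and all large $y\ge x$, the ratio $h(y)/h(x)$ lies between $\frac12(y/x)^{\tau-c}$ and $2(y/x)^{\tau+c}$.
\item If $\tau>0$ and $h$ is locally bounded, then $\sup_{y\le x}h(y)\sim h(x)$.
\item If $\tau>0$ and $h'$ is monotone, then $xh'(x)/h(x)\to\tau$.
\end{itemize}

\begin{lemma}\label{LemMajorant}
For $D\ge\delta+1$ the function
\[\bar\varrho(x)=\sup_{0<c\le1}c^D\varrho(cx)+D^{-1}\min\{x^{-1-\zeta},x^{-D}\}\]
is a non-increasing majorant of $\varrho$. It satisfies \eqref{reg}, and $\bar\varrho\sim\varrho$ at infinity. Given an error $\eta>0$, one can choose $D$ such that $\int_0^\infty x^{\sigma-1}\bar\varrho(x)\d x\le(1+\eta)M(\sigma)$ for all $\sigma$ in a neighbourhood of $\delta$.
\end{lemma}

\begin{proof}
Clearly $\bar\varrho\ge\varrho$ and $\bar\varrho$ is non-increasing. The first summand equals $x^{-D}\sup_{y\le x}y^D\varrho(y)$. Hence $x^D\bar\varrho(x)$ is non-decreasing, and $\bar\varrho\sim\varrho$ at infinity. On bounded intervals $\bar\varrho$ is comparable to $x^{-1-\zeta}$. Together with Potter's bound this gives \eqref{reg}.

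As $D\uparrow\infty$, the function $\bar\varrho$ decreases to $\varrho$ at all continuity points of $\varrho$. Choose $x_0$ such that $\bar\varrho\le(1+\eta/2)\varrho$ on $[x_0,\infty)$ for $D=\delta+1$, and hence for all larger $D$. By dominated convergence, $\int_0^{x_0}x^{\sigma-1}(\bar\varrho-\varrho)\d x\to0$ as $D\to\infty$, uniformly for $\sigma$ in compact subsets of $(1+\zeta,\infty)$. On such sets $M$ is bounded away from zero.
\end{proof}

\begin{lemma}\label{LemLambda}
Let $\Lambda_0(x)=\int_0^\infty(1-e^{-x\varrho(y)})\d y$, define $\bar\Lambda_0$ likewise from $\bar\varrho$, and let $y_x=\inf\{y:x\varrho(y)\le1\}$. As $x\to\infty$,
\[\Lambda_0(x)\sim\bar\Lambda_0(x)\sim\Gamma(1-1/\delta)\,y_x,\qquad x\Lambda_0'(x)/\Lambda_0(x)\to1/\delta.\]
For every $\xi>0$ there is $K$ such that $\int_0^{K\Lambda_0(x)/2}(1-e^{-x\varrho(y)})\d y\ge(1-\xi)\Lambda_0(x)$ for all large $x$.
\end{lemma}

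\begin{proof}
The asymptotic inverse $y_x$ is regularly varying with index $1/\delta$, and $x\varrho(ty_x)\to t^{-\delta}$ for every $t>0$, see \cite[Theorem 1.5.12]{BGT}. The same limit holds for $\bar\varrho$. Substitute $y=ty_x$. Dominated convergence, justified by Potter's bound, gives the asymptotics of $\Lambda_0$ and $\bar\Lambda_0$, and also the last claim. Since $\Lambda_0$ is concave, the third fact above gives the limit of $x\Lambda_0'/\Lambda_0$.
\end{proof}

\begin{lemma}\label{LemI}
The functions defined in \eqref{defI} have the following properties.
\begin{enumerate}[(a)]
\item $\cR(\infty)$ equals the number $\cR$ in \eqref{Rmin}.
\item $\bar I(\ell)\le C\nu^{2/(1+\zeta)}e^{(2\gamma-1)\ell}$ for $\ell\ge0$. If $x_0$ is fixed and $p\nu e^{\gamma\ell_1}=x_0$, then the supremum and the integral of $\bar I$ over $(-\infty,\ell_1]$ are $o(1)$.
\item If $\cR(T)\le1$, then $\kappa\int_{-\infty}^T\bar I=\cR(T)+o(1)$ and $\sup_{\ell<T}\bar I(\ell)=o(1)$.
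\end{enumerate}
\end{lemma}

\begin{proof}
(a) Substituting $Q=\nu e^{\gamma\ell}$ and using Fubini's theorem, we find
\[\cR(\infty)=\frac{\kappa\nu^\kappa}{\gamma}\int_0^\infty\!\!\int_0^\infty Q^{-\kappa-1}\big(1-e^{-Qf(w)}\big)\d Q\d w
=\frac{\Gamma(1-\kappa)}\gamma\,\nu^\kappa\int_0^\infty f^\kappa\d w=\cR.\]

(b) By \eqref{reg} we have $\bar\Lambda_0(x)\le Cx^{1/(1+\zeta)}$. Hence
\[\bar I(\ell)\le C\beta\,(p\nu e^{\gamma\ell})^{1/(1+\zeta)}e^{-(1-\gamma)\ell},\]
which gives the first claim, since $\beta\le\beta_0$. Because $1+\zeta<\delta$, the right side grows exponentially in $\ell$ at a rate bounded away from zero. Its value at $\ell_1$ is $O(e^{-(1-\gamma)\ell_1})=o(1)$.

(c) Fix $n\ge1$. By Lemma~\ref{LemLambda}, and since $\eps\to0$, we can choose $x_0$ such that for all $\ell\ge\ell_1$ we have $\bar I(\ell)\le(1+1/n)I(\ell)$ and $I\ge I(\ell)/2$ on $[\ell-n,\ell]$. The second property and $\cR(T)\le1$ give $I(\ell)\le2/(\kappa n)$ for $\ell_1\le\ell<T$. Both claims now follow from (b) on letting $n\to\infty$.
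\end{proof}

\end{document}
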